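\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\G}{{\rm G}_2}
\newcommand{\SL}{{\rm SL}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\un}[1]{\underline{#1}}
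\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\matr}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}

\begin{document}
\title[Separating $\G$-invariants via an idempotent]{Separating $\G$-invariants of several octonions via an idempotent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lopatin and Zubkov proved that in characteristic two the norms and the traces of ordered products of at most eight octonions form a separating set for the $\G$-invariants of several octonions. We give a short elementary proof, valid in every characteristic. It also shows that eight can be replaced by four, and that the resulting separating set is minimal.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\FF$ is an algebraically closed field, with no restriction on the characteristic.

The group $\G$ of automorphisms of the octonion algebra $\OO$ acts diagonally on $\OO^n$. Generators of the algebra of invariants were found by Schwarz~\cite{Schwarz} over the complex numbers and by Zubkov and Shestakov~\cite{ZS} in odd characteristic. In characteristic two, Lopatin and Zubkov~\cite{LZ} found a separating set, consisting of norms and of traces of degree at most eight. Their proof compares closed orbits by means of the subalgebras which the tuples generate. It relies on Racine's theorem on maximal subalgebras of $\OO$ and on a classification of subalgebras of dimension at most three, which in turn uses the classification of pairs of octonions from~\cite{LZpairs}.

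Our proof needs neither these classifications nor the theory of closed orbits. After subtracting scalars, all octonions of a tuple have norm zero, and hence so do their products. If some product has non-zero trace, then it is a multiple of an idempotent. We move this idempotent to the standard position, and what remains is a problem of linear algebra about vectors and covectors of $\FF^3$. If all products have trace zero, then a longest non-zero product is annihilated by the whole tuple, and this forces the tuple to degenerate to zero. The only facts taken for granted are the basic identities of $\OO$ and the explicit automorphisms listed in Section~\ref{section_inv}.

Section~\ref{section_inv} fixes the notation and states the results. Three elementary lemmas are proved in Section~\ref{section_aux}, and the theorem of Lopatin and Zubkov is deduced from them in Section~\ref{section_separ}. In Section~\ref{section_min}, which is not needed for that theorem, we lower the degree to four and prove minimality.

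\section{Invariants of octonions}\label{section_inv}

\subsection{Octonions}

We follow the notation of~\cite{ZS, LZ}. Elements of $\OO$ are matrices with diagonal entries from $\FF$ and off-diagonal entries from the space $\FF^3$ of row vectors, multiplied by the rule
$$\matr{\al}{\uu}{\vv}{\be}\matr{\al'}{\uu'}{\vv'}{\be'}=
\matr{\al\al'+\uu\cdot\vv'}{\al\uu'+\be'\uu-\vv\times\vv'}{\al'\vv+\be\vv'+\uu\times\uu'}{\be\be'+\vv\cdot\uu'}.$$
Let $\cc_1,\cc_2,\cc_3$ be the standard basis of $\FF^3$, and put
$$e_1=\matr{1}{\zero}{\zero}{0},\quad e_2=\matr{0}{\zero}{\zero}{1},\quad
\uu_i=\matr{0}{\cc_i}{\zero}{0},\quad \vv_i=\matr{0}{\zero}{\cc_i}{0}.$$
The unit is $1_{\OO}=e_1+e_2$. The {\it trace} and the {\it norm} of $a=\matr{\al}{\uu}{\vv}{\be}$ are $\tr(a)=\al+\be$ and $n(a)=\al\be-\uu\cdot\vv$. Recall the identities
$$n(aa')=n(a)n(a'),\qquad a^2=\tr(a)a-n(a)1_{\OO},\qquad (ca)a=ca^2$$
(see Chapter~1 of~\cite{SV}). The last two give
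\begin{equation}\label{eq_square}
(ca)a=\tr(a)\,ca-n(a)\,c.
\end{equation}
Since $n(a+a')-n(a)-n(a')=\tr(a)\tr(a')-\tr(aa')$, linearizing~\eqref{eq_square} yields
\begin{equation}\label{eq_swap}
(ca)a'+(ca')a=\tr(a)\,ca'+\tr(a')\,ca+\big(\tr(aa')-\tr(a)\tr(a')\big)c.
\end{equation}

{\it All products written without brackets are left-normed}, that is, $a_1a_2\cdots a_k$ means $(\cdots((a_1a_2)a_3)\cdots)a_k$. The word ``product'' always refers to a product of this form.

\subsection{The group $\G$}

Every element of $\G={\rm Aut}(\OO)$ preserves the trace and the norm. We use the following automorphisms (see Section~3 of~\cite{ZS}), in which $a$ is as above, $g\in\SL_3$ and $\xx,\yy\in\FF^3$:
\begin{gather*}
g(a)=\matr{\al}{\uu g}{\vv g^{-T}}{\be},\qquad\qquad \hbar(a)=\matr{\be}{-\vv}{-\uu}{\al},\\
\de_1(\xx)(a)=\matr{\al-\xx\cdot\vv}{\uu+(\al-\be-\xx\cdot\vv)\xx}{\vv-\uu\times\xx}{\be+\xx\cdot\vv},\\
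\de_2(\yy)(a)=\matr{\al+\uu\cdot\yy}{\uu+\vv\times\yy}{\vv+(\be-\al-\uu\cdot\yy)\yy}{\be-\uu\cdot\yy}.
\end{gather*}
Write $K_n=\FF[\OO^n]$, and let $K_n^{\G}$ be its subalgebra of invariants.

\subsection{Separating sets}

Let a group $G$ act linearly on a finite dimensional vector space $\mathcal{V}$. Two points are {\it separated} by a set $S\subset\FF[\mathcal{V}]^G$ if some element of $S$ takes different values at them. The set $S$ is {\it separating}~\cite{DK} if it separates all pairs of points which are separated by $\FF[\mathcal{V}]^G$. It is {\it minimal} if, in addition, none of its proper subsets is separating.

An invariant is constant on the Zariski closure of each orbit. So, in order to show that $S$ is separating, it suffices to prove that the orbit closures of any two points not separated by $S$ meet. In such a proof a point $v$ may be replaced by any point of $\ov{Gv}$, because this preserves the values of invariants and does not enlarge the orbit closure. For example, if $g(t)\in G$ for $t\in\FF^{\times}$ and $g(t)v$ is a polynomial in $t$, then the value of this polynomial at $t=0$ lies in $\ov{Gv}$.

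\subsection{Known results}

Let $Z_i:\OO^n\to\OO$ be the $i$-th projection, i.e., the $i$-th generic octonion. For $d\geq2$ denote by $S_n^{(d)}\subset K_n^{\G}$ the set
$$n(Z_i),\;\; 1\leq i\leq n;\qquad \tr(Z_{i_1}\cdots Z_{i_k}),\;\; 1\leq i_1<\cdots<i_k\leq n,\;\; 1\leq k\leq d.$$
The main result of~\cite{LZ}, Theorem~7.11, says that $S_n^{(8)}$ is separating when $\Char\FF=2$. When $\Char\FF\neq2$, the set $S_n^{(4)}$ is a minimal separating set by Proposition~4.5 of~\cite{LZ}, whose proof depends on the generators from~\cite{Schwarz, ZS}. For $2\times2$ matrices under conjugation, a minimal separating set which does not depend on the characteristic was found in~\cite{KLP}.

\subsection{New results}

For every $n>0$ and in every characteristic we prove that:
\begin{enumerate}
\item[$\bullet$] $S_n^{(5)}$, and hence $S_n^{(8)}$, is a separating set for $K_n^{\G}$ (Theorem~\ref{theo_main});

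\item[$\bullet$] $S_n^{(4)}$ is a minimal separating set for $K_n^{\G}$ (Theorem~\ref{theo_min}).
\end{enumerate}
To our knowledge, the second statement is new in characteristic two.

\section{Auxiliaries}\label{section_aux}

The statements of this section are essentially known. We prove them in full, so that nothing depends on the sources mentioned.

\subsection{Reordering of factors}

The first lemma is a weak form of Lemma~4.2 of~\cite{LZ}. Only left-normed products are needed, which makes it easy.

\begin{lemma}\label{lemma_order}
Assume that $\un{a},\un{b}\in\OO^n$ are not separated by $S_n^{(d)}$, where $d\geq2$. Then
$\tr(a_{i_1}\cdots a_{i_k})=\tr(b_{i_1}\cdots b_{i_k})$
whenever $i_1,\ldots,i_k$ take at most $d$ different values.
\end{lemma}
\begin{proof}
Use induction on $k$ and, for fixed $k$, on the number of inversions; the empty product is $1_{\OO}$. For a strictly increasing sequence there is nothing to prove. Otherwise $i_r\geq i_{r+1}$ for some $r$. Apply~\eqref{eq_square} or~\eqref{eq_swap} with $c=a_{i_1}\cdots a_{i_{r-1}}$, and multiply on the right by the remaining factors. This expresses $a_{i_1}\cdots a_{i_k}$ as a linear combination of shorter subproducts and, if $i_r>i_{r+1}$, of the product with these two factors interchanged. The coefficients are polynomials in the values of $S_n^{(2)}$, so they are the same for $\un{b}$.
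\end{proof}

\subsection{Octonions of norm zero}

For the next lemma compare Section~3 of~\cite{ZS} and Section~3 of~\cite{LZpairs}.

\begin{lemma}\label{lemma_one}
Assume that $a\in\OO$ is non-zero and $n(a)=0$. If $\tr(a)=1$, then $e_1\in\G a$. If $\tr(a)=0$, then $\uu_1\in\G a$.
\end{lemma}
\begin{proof}
Write $a=\matr{\al}{\uu}{\vv}{\be}$. If $\uu=\vv=\zero$, then $a$ is $e_1$ or $e_2=\hbar(e_1)$. Otherwise, using $\hbar$, we may assume that $\vv\neq\zero$. Applying $\de_1(\xx)$ with $\xx\cdot\vv=-\be$, we reduce to the case $\be=0$. Now $\al=\tr(a)$ and $\uu\cdot\vv=0$.

If $\al=1$, then $\de_2(\vv)\de_1(-\uu)(a)=e_1$. If $\al=0$, then, using $\hbar$, we may assume that $\uu\neq\zero$. As $\uu\cdot\vv=0$, we have $\vv=\uu\times\xx$ for some $\xx$. Then $\de_1(\xx)(a)=\matr{0}{\uu}{\zero}{0}$, and an element of $\SL_3$ sends this octonion to $\uu_1$.
\end{proof}

\subsection{Vectors and covectors}

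Consider pairs $(U,V)$, where $U$ is an $n\times3$ matrix and $V$ is a $3\times n$ matrix, and let $g\in\SL_3$ send $(U,V)$ to $(Ug,g^{-1}V)$. The following lemma is the set-theoretic form of the first fundamental theorem for $\SL_3$, which is due to De Concini and Procesi~\cite{DP} in arbitrary characteristic.

\begin{lemma}\label{lemma_SL3}
Assume that $UV=U'V'$ and that the $3\times3$ minors of $U$ and $V$ are equal to the corresponding minors of $U'$ and $V'$. Then the closures of the $\SL_3$-orbits of $(U,V)$ and $(U',V')$ meet.
\end{lemma}
\begin{proof}
Let $\rk U=3$. Acting by $\SL_3$, we make an invertible $3\times3$ submatrix of $U$ equal to the corresponding submatrix of $U'$. Then $U=U'$ by Cramer's rule, and $V=V'$ since $\Ker U=0$. The case $\rk V=3$ is symmetric. So assume that all four matrices have rank at most two.

Choose a basis of determinant one which contains bases of $\Ker U$ and $\Img V$. In this basis the non-zero columns of $U$ are linearly independent, and so are the non-zero rows of $V$. Let $P$ index the zero columns of $U$, and let $Q$ index the zero rows of $V$; both sets are non-empty. For distinct $p\in P$ and $q\in Q$, the diagonal matrix from $\SL_3$ with $t^{-1}$ in position $p$ and $t$ in position $q$ multiplies column $q$ of $U$ and row $p$ of $V$ by $t$, and changes nothing else. Put $t=0$, and do this for all such $p,q$ in turn. The columns of $U$ and the rows of $V$ indexed by $P\cup Q$ become zero, and the others remain independent. Treating $(U',V')$ in the same way, we may assume that
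$$\FF^3=\Img V\oplus\Ker U=\Img V'\oplus\Ker U',\qquad \Ker U\neq0.$$
Then $\Ker V=\Ker UV=\Ker V'$, so $V'z\mapsto Vz$ is an isomorphism $\Img V'\to\Img V$. Extend it by an isomorphism $\Ker U'\to\Ker U$ to a linear map $g$ of $\FF^3$. Since $\Ker U\neq0$, we can arrange that $\det g=1$. Now $g^{-1}V=V'$, and $Ug$ agrees with $U'$ both on $\Img V'$ and on $\Ker U'$.
\end{proof}

\section{Separating invariants}\label{section_separ}

The entries of the components of $\un{a}\in\OO^n$ are denoted as follows:
$$a_i=\matr{\al_i}{\xx_i}{\yy_i}{\be_i}.$$
The first statement uses the classical Peirce decomposition of $\OO$ to pass from $\G$ to its subgroup $\SL_3$, which fixes $e_1$ and $e_2$.

\begin{prop}\label{prop_idem}
Assume that $\un{a},\un{b}\in\OO^n$ satisfy
\begin{equation}\label{eq_idem}
\tr(e_r a_{i_1}\cdots a_{i_k})=\tr(e_r b_{i_1}\cdots b_{i_k})
\end{equation}
for $r=1,2$, for $k=1,2,3$ and for all $i_1,\ldots,i_k$. Then $\ov{\G\un{a}}$ meets $\ov{\G\un{b}}$.
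\end{prop}
\begin{proof}
The multiplication rule gives
$$e_1a_i=\matr{\al_i}{\xx_i}{\zero}{0},\qquad
e_1a_ia_j=\matr{\al_i\al_j+\xx_i\cdot\yy_j}{\al_i\xx_j+\be_j\xx_i}{\xx_i\times\xx_j}{0},$$
and applying $\hbar$ gives the analogous formulas for $e_2$. Therefore
\begin{equation}\label{eq_traces}
\begin{gathered}
\tr(e_1a_i)=\al_i,\qquad \tr(e_2a_i)=\be_i,\qquad \tr(e_1a_ia_j)=\al_i\al_j+\xx_i\cdot\yy_j,\\
\tr(e_1a_ia_ja_l)=(\al_i\al_j+\xx_i\cdot\yy_j)\al_l+(\al_i\xx_j+\be_j\xx_i)\cdot\yy_l+\det(\xx_i,\xx_j,\xx_l),\\
\tr(e_2a_ia_ja_l)=(\be_i\be_j+\yy_i\cdot\xx_j)\be_l+(\be_i\yy_j+\al_j\yy_i)\cdot\xx_l-\det(\yy_i,\yy_j,\yy_l).
\end{gathered}
\end{equation}
We conclude successively that each of the quantities
\begin{equation}\label{eq_list}
\al_i,\quad \be_i,\quad \xx_i\cdot\yy_j,\quad \det(\xx_i,\xx_j,\xx_l),\quad \det(\yy_i,\yy_j,\yy_l)
\end{equation}
is the same for $\un{a}$ and $\un{b}$. Apply Lemma~\ref{lemma_SL3} to the matrix $U$ with rows $\xx_i$, the matrix $V$ with columns $\yy_j^T$, and their counterparts for $\un{b}$. It shows that the closures of the $\SL_3$-orbits of $\un{a}$ and $\un{b}$ already meet.
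\end{proof}

Part (b) of the next lemma is the description of the null cone from Section~4 of~\cite{ZS}, with a different proof.

\begin{lemma}\label{lemma_nil}
Assume that all elements of $S_n^{(2)}$ vanish at $\un{a}\in\OO^n$.
\begin{enumerate}
\item[(a)] Every product $a_{i_1}\cdots a_{i_k}$ with $k\geq4$ is zero.

\item[(b)] If all elements of $S_n^{(3)}$ vanish at $\un{a}$, then $0\in\ov{\G\un{a}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf (a)} By~\eqref{eq_square} and~\eqref{eq_swap}, the operators $R_i:c\mapsto ca_i$ on $\OO$ anticommute and have square zero. Hence the image $W$ of any composition of them satisfies $R_jW\subset W\cap\Ker R_j$, so that $\dim R_jW\leq\frac12\dim W$. As $\dim\OO=8$, any composition of four of these operators is zero.

\medskip
\noindent{\bf (b)} Let $\un{a}\neq0$. By part (a) there is a non-zero product $w=a_{i_1}\cdots a_{i_k}$ of maximal length, and $1\leq k\leq3$. We have $n(w)=0$, and $\tr(w)=0$ by Lemma~\ref{lemma_order} with $\un{b}=0$. By Lemma~\ref{lemma_one} we may assume that $w=\uu_1$. The maximality of $k$ gives
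$$0=\uu_1a_i=\matr{\cc_1\cdot\yy_i}{\be_i\cc_1}{\cc_1\times\xx_i}{0}$$
for every $i$. Together with $\tr(a_i)=0$ this means that $a_i\in\FF\uu_1+\FF\vv_2+\FF\vv_3$. The element $\diag(t^2,t^{-1},t^{-1})$ of $\SL_3$ multiplies $\uu_1,\vv_2,\vv_3$ by $t^2,t,t$, respectively. It remains to put $t=0$.
\end{proof}

\begin{theo}\label{theo_main}
If $\un{a},\un{b}\in\OO^n$ are not separated by $S_n^{(5)}$, then $\ov{\G\un{a}}$ meets $\ov{\G\un{b}}$. In particular, $S_n^{(5)}$ and $S_n^{(8)}$ are separating sets for $K_n^{\G}$ in every characteristic.
\end{theo}
\begin{proof}
For each $i$ choose a root $\la_i$ of $t^2-\tr(a_i)t+n(a_i)$, and subtract $\la_i1_{\OO}$ from both $a_i$ and $b_i$. After that $n(a_i)=n(b_i)=0$. This translation of $\OO^n$ commutes with $\G$, so it does not affect the conclusion. Expanding the products, we see that it also preserves the hypothesis.

If all elements of $S_n^{(3)}$ vanish at $\un{a}$, then they vanish at $\un{b}$, and both orbit closures contain $0$ by Lemma~\ref{lemma_nil}. Otherwise, take $j_1<\cdots<j_s$ with the least possible $s\in\{1,2,3\}$ such that
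$$\tau=\tr(a_{j_1}\cdots a_{j_s})=\tr(b_{j_1}\cdots b_{j_s})\neq0.$$
Both products have norm zero. By Lemma~\ref{lemma_one}, acting on $\un{a}$ and $\un{b}$ separately, we may assume that both are equal to $\tau e_1$. Then
\begin{equation}\label{eq_key}
\tau\tr(e_1a_{i_1}\cdots a_{i_k})=\tr(a_{j_1}\cdots a_{j_s}a_{i_1}\cdots a_{i_k}),
\end{equation}
and similarly for $\un{b}$. For $1\leq k\leq3$ the right-hand side is the same for $\un{a}$ and $\un{b}$. Indeed, if $s\leq2$, then it has at most five factors and Lemma~\ref{lemma_order} applies. If $s=3$, then $S_n^{(2)}$ vanishes at both tuples, and the right-hand side is zero by part (a) of Lemma~\ref{lemma_nil}.

Thus~\eqref{eq_idem} holds for $r=1$. Since $e_2=1_{\OO}-e_1$, by Lemma~\ref{lemma_order} it holds for $r=2$ as well. Proposition~\ref{prop_idem} completes the proof.
\end{proof}

\section{A minimal separating set}\label{section_min}

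\begin{theo}\label{theo_min}
If $\un{a},\un{b}\in\OO^n$ are not separated by $S_n^{(4)}$, then $\ov{\G\un{a}}$ meets $\ov{\G\un{b}}$. Moreover, $S_n^{(4)}$ is a minimal separating set for $K_n^{\G}$ in every characteristic.
\end{theo}
\begin{proof}
{\bf 1.} The proof of Theorem~\ref{theo_main} uses only $S_n^{(4)}$, unless $s=2$. So we may assume that $\tr(a_i)=n(a_i)=0$ for all $i$ and that $a_pa_q=b_pb_q=\tau e_1$ for some $p<q$ and $\tau\neq0$.

By~\eqref{eq_key} and Lemma~\ref{lemma_order}, equality~\eqref{eq_idem} still holds for $k\leq2$, and also for $k=3$ when $p$ or $q$ occurs among the indices. Hence, by~\eqref{eq_traces}, the quantities
$$\al_i,\quad \be_i,\quad \xx_i\cdot\yy_j,\quad \det(\xx_p,\xx_i,\xx_j),\quad \det(\yy_q,\yy_i,\yy_j)$$
are the same for $\un{a}$ and $\un{b}$. By~\eqref{eq_square} we have $\tau e_1a_q=(a_pa_q)a_q=0$, so $\al_q=0$. The upper left entry of $a_pa_q$ now gives $\xx_p\cdot\yy_q=\tau\neq0$. Take the dot product of $\yy_q$ with Cramer's identity
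$$\det(\xx_i,\xx_j,\xx_l)\xx_p=\det(\xx_p,\xx_j,\xx_l)\xx_i+\det(\xx_p,\xx_l,\xx_i)\xx_j+\det(\xx_p,\xx_i,\xx_j)\xx_l.$$
We see that every $\det(\xx_i,\xx_j,\xx_l)$ is the same for $\un{a}$ and $\un{b}$. Interchanging the roles of $(\xx,p)$ and $(\yy,q)$, we get this for $\det(\yy_i,\yy_j,\yy_l)$. So all the quantities~\eqref{eq_list} agree, and Lemma~\ref{lemma_SL3} applies as before.

\medskip
\noindent{\bf 2.} To prove minimality, for each $f\in S_n^{(4)}$ we need two tuples which are separated by $f$ and by no other element of $S_n^{(4)}$. Put zeros in the positions which do not occur in $f$, and fill the other positions according to the table (its first four lines follow the proof of Proposition~4.5 of~\cite{LZ}).
$$\begin{array}{l|l|l}
f & \un{a} & \un{b}\\ \hline
\tr(Z_i) & (e_1) & (0)\\
n(Z_i) & (\uu_1+\vv_1) & (0)\\
\tr(Z_iZ_j) & (\uu_1,\vv_1) & (0,0)\\
\tr(Z_iZ_jZ_k) & (\uu_1,\uu_2,\uu_3) & (0,0,0)\\
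\tr(Z_iZ_jZ_kZ_l) & (\uu_1,\vv_1,\uu_2,\vv_2) & (\uu_1,\vv_1,\vv_2,\uu_2)
\end{array}$$
The first four lines are immediate from the multiplication rule. In the last line the invariants of degree at most two clearly agree. Those of degree three vanish on both tuples, since $\diag(t,t,t^{-2})\in\SL_3$ multiplies their values by odd powers of $t$. Finally, $\uu_1\vv_1\uu_2\vv_2=e_1$, whereas $\uu_1\vv_1\vv_2\uu_2=0$.
\end{proof}

\begin{remark}
Let $\OO_0\subset\OO$ be the subspace of traceless octonions. Then $\OO_0^n$ is closed and $\G$-stable, and all examples in the table except the first lie in it. Hence, in every characteristic, the restrictions of the elements of $S_n^{(4)}$ other than the $\tr(Z_i)$ form a minimal separating set for $\FF[\OO_0^n]^{\G}$.
\end{remark}

\end{document}
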